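\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\dint}{{\rm d}}
\DeclareMathOperator{\BC}{Cov}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Second order Poincar\'e inequalities on Poisson spaces:\\
sliding windows and the Mecke equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the second order Poincar\'e inequalities of Last,
Peccati and Schulte, which bound the Wasserstein and the Kolmogorov distance
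between a Poisson functional and the normal law by moments of first and
second order differences. We slide a time window across a space-time Poisson
process and add up the jumps of the functional. The Mecke equation and
Stein's equation then give both bounds. No chaos expansion, semigroup or
martingale representation is needed. The hypotheses are the original ones,
and the resulting bounds are no larger.
\end{abstract}

\section{Introduction}

\subsection{Overview and motivation}

Throughout, $\eta$ is a Poisson process with $\sigma$-finite intensity
measure $\lambda$ on an arbitrary measurable space $\BX$, and $F=f(\eta)$ is
square-integrable. Write $D_xF:=f(\eta+\delta_x)-f(\eta)$ and
$D^2_{x,y}F:=D_yD_xF$. The first of these differences controls the size of
the fluctuations of $F$, through the {\em Poincar\'e inequality}
\begin{equation}\label{eq:poincare}
\BV F\le \BE\int (D_xF)^2\,\lambda(\dint x);
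\end{equation}
see \cite{Wu,LP11}. Last, Peccati and Schulte \cite{LPS} showed that the two
differences together control the distance of $F$ from a Gaussian variable.
Their {\em second order Poincar\'e inequalities}, named after a Gaussian
result of Chatterjee \cite{Ch09}, have become a standard source of
Berry-Esseen bounds in stochastic geometry.

The statements involve only $D$ and $D^2$, but the proofs known to us pass
through the Malliavin calculus of $\eta$. The purpose of this paper is to
prove them directly. Give the points time marks in $(0,2)$, and let $\eta_s$
consist of the points with marks in the window $(s,s+1)$. As $s$ runs from
$0$ to $1$, the process $\eta_s$ keeps the law of $\eta$ and turns, one point
at a time, into an independent copy of $\eta_0$. Each jump of $f(\eta_s)$ is
a first order difference, and summing the jumps gives a formula for
covariances. The rest of the proof takes place at a fixed $s$, and consists
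of two estimates for the product $D_xf(\eta_0)D_xf(\eta_s)$.

\subsection{Main results}

Let $N$ be a standard Gaussian random variable. The distances $d_W(F,N)$
and $d_K(F,N)$ are the suprema of $|\BE h(F)-\BE h(N)|$ over all
$1$-Lipschitz functions $h$ and over all indicators $h=\I_{(-\infty,z]}$,
respectively. We write $F\in\dom D$ if the right-hand side of
\eqref{eq:poincare} is finite. The error terms are those of \cite{LPS},
where constants and numbering refer to the arXiv version of January 2014:
\begin{align*}
\gamma_1&:=4\bigg[\int\big[\BE(D_{x_1}F)^2(D_{x_2}F)^2\big]^{1/2}\\
&\hskip 2.5cm\times\big[\BE(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2\big]^{1/2}
 \,\lambda^3(\dint(x_1,x_2,y))\bigg]^{1/2},\\
\gamma_2&:=\bigg[\int\BE(D^2_{x_1,y}F)^2(D^2_{x_2,y}F)^2
 \,\lambda^3(\dint(x_1,x_2,y))\bigg]^{1/2},\\
\gamma_3&:=\int\BE|D_xF|^3\,\lambda(\dint x).
\end{align*}

\begin{theorem}\label{thm:W}
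If $F\in\dom D$ has mean zero and variance one, then
$$
d_W(F,N)\le\tfrac12\gamma_1+\gamma_2+\gamma_3.
$$
\end{theorem}

For the Kolmogorov distance, \cite{LPS} uses three further terms:
\begin{align*}
\gamma_4&:=\frac12\big[\BE F^4\big]^{1/4}
 \int\big[\BE(D_xF)^4\big]^{3/4}\,\lambda(\dint x),\qquad
\gamma_5:=\bigg[\int\BE(D_xF)^4\,\lambda(\dint x)\bigg]^{1/2},\\
\gamma_6&:=\bigg[\int 6\big[\BE(D_xF)^4\big]^{1/2}
 \big[\BE(D^2_{x,y}F)^4\big]^{1/2}+3\,\BE(D^2_{x,y}F)^4
 \,\lambda^2(\dint(x,y))\bigg]^{1/2}.
\end{align*}

\begin{theorem}\label{thm:K}
If $F\in\dom D$ has mean zero and variance one, then
$$
d_K(F,N)\le\tfrac12\gamma_1+\gamma_2+(\gamma_5^2+\gamma_6^2)^{1/2}.
$$
\end{theorem}

In particular, $d_W(F,N)\le\gamma_1+\gamma_2+\gamma_3$ and
$d_K(F,N)\le\gamma_1+\dots+\gamma_6$, which are Theorems 1.1 and 1.2 of
\cite{LPS}. Our contribution is the proof. The factor $\frac12$ is implicit
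in \cite[Proposition 4.1]{LPS}, and it is known from \cite{LRPY,Tr,TY} that
$\gamma_3$ and $\gamma_4$ can be left out of Kolmogorov bounds of this type.

\subsection{Connections with the existing literature}

\noindent(a) {\it Earlier proofs}. The argument of \cite{LPS} starts from the
Malliavin-Stein bounds of \cite{PSTU,ET,Sch}, which rest on the chaos
expansion. It then establishes Mehler's formula in order to estimate the
inverse Ornstein-Uhlenbeck generator $L^{-1}$. Last and Penrose
\cite[Chapters 20 and 21]{LP} obtain the Wasserstein bound from a covariance
identity, which they derive from the Fock space representation and Mehler's
formula. Trauthwein \cite{Tr} and Trauthwein and Yukich \cite{TY} treat both
distances, replacing $L^{-1}$ by the Clark-Ocone formula and using moment
estimates for Skorohod integrals. Their results also cover lower moments and
marked processes, respectively. In place of the mixed moments in $\gamma_1$
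and $\gamma_2$ they have products of separate moments, which can be larger.

\medskip

\noindent(b) {\it Covariance identities}. Proposition \ref{prop:cov} below is
a known identity written in terms of a coupling; see \cite{HPS,HP},
\cite[Section 8]{La} and \cite[Chapter 20]{LP}. As far as we know, its proof
by a sliding window is new, as is the derivation of both theorems from two
fixed windows. The model for the telescoping sum is Chatterjee's method
\cite{Ch08} of resampling independent variables one after another, which was
extended to the Kolmogorov distance in \cite{LRP}.

\medskip

\noindent(c) {\it The estimates}. Applying \eqref{eq:poincare} to an integral
of products of differences, and reaching $\gamma_1$ and $\gamma_2$ by the
Cauchy-Schwarz inequality, is the idea of \cite{LPS}. Our inequality
\eqref{eq:B} is an elementary form of the duality and isometry relations for
the Skorohod integral; see \cite{Pi} and \cite[Section 2]{LPS}. We need these
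only for bounded integrands on sets of finite measure, where they are direct
computations and no question of domains arises. The monotonicity argument in
the proof of Theorem \ref{thm:K} is due to Shao and Zhang \cite{SZ}, and was
brought to the Poisson space in \cite{LRPY}.

\subsection{Plan}

Section \ref{sec:prelim} states the two textbook results on which we rely.
Section \ref{sec:window} introduces the windows and proves the covariance
identity, with \eqref{eq:poincare} as a by-product. Both theorems are proved
in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Fix measurable sets $B_n\uparrow\BX$ with $\lambda(B_n)<\infty$. We regard
$\eta$ as a random element of the space $\bN$ of integer-valued measures
that are finite on every $B_n$. Since only laws matter, we may take every
Poisson process to be a finite or countable sum $\eta=\sum_i\delta_{X_i}$;
see \cite[Corollary 3.7]{LP}. All functions below are measurable. For
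$f:\bN\to\R$ we put $D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$, and we write
$f\in\dom D$ if
$$
\|f\|_D^2:=\BE f(\eta)^2+\BE\int(D_xf(\eta))^2\,\lambda(\dint x)<\infty.
$$
The truncation $[r]_n:=\max\{-n,\min\{r,n\}\}$ is $1$-Lipschitz, so that
\begin{equation}\label{eq:trunc}
|[f]_n|\le|f|,\qquad |D_x[f]_n|\le|D_xf|.
\end{equation}

The {\em Mecke equations} of order one and two \cite[Chapter 4]{LP} read
\begin{align}
\BE\sum_i k(X_i,\eta-\delta_{X_i})
 &=\int\BE k(x,\eta)\,\lambda(\dint x),\label{eq:M1}\\
\BE\sum_{i\ne j}k(X_i,X_j,\eta-\delta_{X_i}-\delta_{X_j})
 &=\int\BE k(x,y,\eta)\,\lambda^2(\dint(x,y)).\label{eq:M2}
\end{align}
They hold whenever the right-hand side is finite with $|k|$ in place of $k$.

We also use the standard properties of {\em Stein's equation}
\cite[Lemmas 2.2--2.4]{CGS}. If $h$ is $1$-Lipschitz or the indicator of a
half-line $(-\infty,z]$, there is an absolutely continuous function
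$\varphi$, with a version $\varphi'$ of its derivative, such that
\begin{equation}\label{eq:stein}
\varphi'(w)-w\varphi(w)=h(w)-\BE h(N),\qquad|\varphi'(w)|\le1,
\qquad w\in\R.
\end{equation}
In the first case $\varphi'$ is $2$-Lipschitz. In the second case
$w\mapsto w\varphi(w)$ is nondecreasing and takes its values in an interval
of length one.

\section{Sliding windows}\label{sec:window}

Let $\xi=\sum_i\delta_{(X_i,\tau_i)}$ be a Poisson process on
$\BX\times(0,2)$ with intensity measure $\lambda(\dint x)\,\dint t$, and put
$$
\eta_s:=\xi\big(\,\cdot\,\times(s,s+1)\big),\qquad s\in[0,1].
$$
Each $\eta_s$ has the law of $\eta$, and $\eta_0$ and $\eta_1$ are
independent.

\begin{proposition}\label{prop:cov}
For $f,g\in\dom D$,
\begin{equation}\label{eq:cov}
\BC(g(\eta),f(\eta))
=\int_0^1\BE\int D_xg(\eta_0)\,D_xf(\eta_s)\,\lambda(\dint x)\,\dint s.
\end{equation}
\end{proposition}

\begin{proof}
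Suppose first that $f$ and $g$ are bounded and depend only on the restriction
of their argument to a set $B$ of finite measure. Almost surely, $\xi$ has
finitely many points in $B\times(0,2)$, and they leave or enter the window at
distinct times $s\in(0,1)$. A point $(x,t)$ with $t<1$ leaves at $s=t$, and
$f(\eta_s)$ then jumps by $-D_xf(\eta_t)$. A point $(x,t)$ with $t>1$ enters
at $s=t-1$, and the jump is $D_xf(\eta_{t-1})$. Hence
$$
f(\eta_0)-f(\eta_1)=\sum_{i:\,\tau_i<1}D_{X_i}f(\eta_{\tau_i})
-\sum_{i:\,\tau_i>1}D_{X_i}f(\eta_{\tau_i-1}).
$$
Multiply by $g(\eta_0)$ and take expectations. The left-hand side becomes the
covariance. On the right we apply \eqref{eq:M1} to $\xi$. The windows are
open, so no point belongs to the window in its own summand. The points of the
first sum belong to $\eta_0$, and those of the second do not. We therefore
obtain
$$
\int_0^1\!\int_B\BE\big[g(\eta_0+\delta_x)D_xf(\eta_s)\big]
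 \,\lambda(\dint x)\,\dint s
-\int_0^1\!\int_B\BE\big[g(\eta_0)D_xf(\eta_s)\big]
 \,\lambda(\dint x)\,\dint s,
$$
which is the right-hand side of \eqref{eq:cov}.

Both sides of \eqref{eq:cov} are bilinear and bounded by $\|f\|_D\|g\|_D$, so
it remains to see that functions of the above kind are dense in $\dom D$.
By \eqref{eq:trunc} and dominated convergence, $\|[f]_n-f\|_D\to0$. For
bounded $f\in\dom D$, let $f_n(\mu):=\BE f(\mu|_{B_n}+\eta|_{B_n^c})$. Then
$$
f_n(\eta)=\BE\big[f(\eta)\bigm|\eta|_{B_n}\big],\qquad
D_xf_n(\eta)=\I_{B_n}(x)\,\BE\big[D_xf(\eta)\bigm|\eta|_{B_n}\big].
$$
By martingale convergence these tend to $f(\eta)$ and $D_xf(\eta)$ in
$L^2(\BP)$. Since $\BE(D_xf_n(\eta)-D_xf(\eta))^2\le\BE(D_xf(\eta))^2$,
dominated convergence gives $\|f_n-f\|_D\to0$.
\end{proof}

Taking $g=f$ and using the Cauchy-Schwarz inequality proves the Poincar\'e
inequality \eqref{eq:poincare}, on every $\sigma$-finite measure space.

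\begin{remark}\rm
In the notation of \cite{LPS}, the conditional expectation of
$\int_0^1D_xf(\eta_s)\,\dint s$ given $\eta_0$ is $-D_xL^{-1}F$. We never
take this conditional expectation. The moment bounds that \cite{LPS} deduces
from Mehler's formula are thus replaced by the fact that $\eta_s$ has the law
of $\eta$.
\end{remark}

\section{Proofs of Theorem \ref{thm:W} and Theorem \ref{thm:K}}
\label{sec:proofs}

\subsection{Ancillary estimates}

For $v:\BX\times\bN\to\R$ we abbreviate $v_x:=v(x,\eta)$ and
$v_x^y:=v(x,\eta+\delta_y)$, so that $D_yv_x=v_x^y-v_x$.

\begin{proposition}\label{prop:two}
Suppose that $\BE\int|v_x|\,\lambda(\dint x)<\infty$. Let
$V:=\int v_x\,\lambda(\dint x)$, and let $G=g(\eta)$ with $|g|\le1$. Then
\begin{align}
\BE|V-\BE V|&\le\bigg[\BE\int\bigg(\int|D_yv_x|\,\lambda(\dint x)\bigg)^2
 \lambda(\dint y)\bigg]^{1/2},\label{eq:A}\\
\BE\int v_x\,D_xG\,\lambda(\dint x)
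&\le\bigg[\BE\int v_x^2\,\lambda(\dint x)
 +\BE\int(D_yv_x)^2\,\lambda^2(\dint(x,y))\bigg]^{1/2}.\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
Replace $v_x$ by $\I_{B_n}(x)[v_x]_n$. By \eqref{eq:trunc} the right-hand
sides do not increase, and as $n\to\infty$ the left-hand sides converge to
the original ones by dominated convergence. So we may assume that $v$ is
bounded and vanishes for $x$ outside a set of finite measure. Then all
integrals and expectations below converge absolutely.

Inequality \eqref{eq:A} now follows from \eqref{eq:poincare} applied to $V$.
For \eqref{eq:B}, let $S:=\sum_iv(X_i,\eta-\delta_{X_i})$. By \eqref{eq:M1},
$$
\BE\int v_x\,D_xG\,\lambda(\dint x)=\BE[G(S-V)]
\le\big[\BE(S-V)^2\big]^{1/2}.
$$
Equations \eqref{eq:M1} and \eqref{eq:M2} also give
$$
\BE S^2=\BE\int v_x^2\,\dint\lambda+\BE\int v_x^yv_y^x\,\dint\lambda^2,
\qquad\BE[SV]=\BE\int v_x^yv_y\,\dint\lambda^2,
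$$
while $\BE V^2=\BE\int v_xv_y\,\dint\lambda^2$. By symmetry in $x$ and $y$,
$$
\BE(S-V)^2=\BE\int v_x^2\,\dint\lambda
+\BE\int(v_x^y-v_x)(v_y^x-v_y)\,\dint\lambda^2,
$$
and the last term is at most $\BE\int(D_yv_x)^2\,\dint\lambda^2$ by the
Cauchy-Schwarz inequality.
\end{proof}

From now on $f\in\dom D$ is fixed and $F=f(\eta_0)$. For $s\in(0,1)$ we put
$$
a_x:=D_xf(\eta_0),\qquad b_x:=D_xf(\eta_s),\qquad
T_s:=\int a_xb_x\,\lambda(\dint x),
$$
suppressing the dependence of $b_x$ on $s$. Note that
$\BE\int|a_xb_x|\,\lambda(\dint x)\le\|f\|_D^2<\infty$.

\begin{lemma}\label{lem:product}
For every $s\in(0,1)$ and every $\psi:\R\to[-1,1]$,
\begin{align}
\BE|T_s-\BE T_s|&\le\tfrac12\gamma_1+\gamma_2,\label{eq:C}\\
\BE\int a_x|b_x|\big(\psi(F+a_x)-\psi(F)\big)\,\lambda(\dint x)
&\le(\gamma_5^2+\gamma_6^2)^{1/2}.\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:two} to the process $\xi$, with
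$v_{(x,t)}:=\I\{t<1\}c_x$. For \eqref{eq:C} we take $c_x:=a_xb_x$, and for
\eqref{eq:D} we take $c_x:=a_x|b_x|$ and $G:=\psi(f(\eta_0))$. The left-hand
sides of \eqref{eq:A} and \eqref{eq:B} are then those of \eqref{eq:C} and
\eqref{eq:D}.

Let $a_{xy}:=D^2_{x,y}f(\eta_0)$ and $b_{xy}:=D^2_{x,y}f(\eta_s)$. Adding a
point $(y,u)$ to $\xi$ changes $a_x$ by $\I\{u<1\}a_{xy}$ and $b_x$ by
$\I\{s<u<s+1\}b_{xy}$. For both choices of $c_x$ it follows that
\begin{equation}\label{eq:product}
\begin{split}
|D_{(y,u)}c_x|\le{}&\I\{u<1\}\,|a_{xy}b_x|+\I\{s<u<s+1\}\,|a_xb_{xy}|\\
&+\I\{u<1\}\,|a_{xy}b_{xy}|.
\end{split}
\end{equation}
Each indicator has integral one over $u\in(0,2)$.

By Minkowski's inequality, the three terms of \eqref{eq:product} can be
inserted into the right-hand side of \eqref{eq:A} separately. For the first
one we expand the square and use the Cauchy-Schwarz inequality:
\begin{align*}
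&\BE\int\bigg(\int|a_{xy}b_x|\,\lambda(\dint x)\bigg)^2\lambda(\dint y)\\
&\qquad\le\int\big[\BE a_{x_1y}^2a_{x_2y}^2\big]^{1/2}
 \big[\BE b_{x_1}^2b_{x_2}^2\big]^{1/2}\,\lambda^3(\dint(x_1,x_2,y))
=(\gamma_1/4)^2.
\end{align*}
The equality holds because each expectation involves a single window, which
has the law of $\eta$. The same computation gives $(\gamma_1/4)^2$ for the
second term and $\gamma_2^2$ for the third. This proves \eqref{eq:C}.

In \eqref{eq:B}, the first term under the root is
$\int\BE a_x^2b_x^2\,\lambda(\dint x)\le\gamma_5^2$. By \eqref{eq:product},
the second is at most
$$
3\int\BE\big[a_{xy}^2b_x^2+a_x^2b_{xy}^2+a_{xy}^2b_{xy}^2\big]
\,\lambda^2(\dint(x,y))\le\gamma_6^2.
$$
In both estimates we have again separated the two windows by the
Cauchy-Schwarz inequality. This proves \eqref{eq:D}.
\end{proof}

\subsection{Proofs}

Assume that $\BE F=0$ and $\BV F=1$. Let $h$ and $\varphi$ be as in
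\eqref{eq:stein}, and write
$$
\varphi(F+a_x)-\varphi(F)=\varphi'(F)a_x+r_x,\qquad
r_x:=\int_0^{a_x}\big(\varphi'(F+u)-\varphi'(F)\big)\,\dint u.
$$
Since $\varphi$ is $1$-Lipschitz, $\varphi\circ f\in\dom D$. Proposition
\ref{prop:cov}, with $g=f$ and with $g=\varphi\circ f$, gives
$$
1=\int_0^1\BE T_s\,\dint s,\qquad
\BE[F\varphi(F)]=\int_0^1\BE\bigg[\varphi'(F)T_s
 +\int r_xb_x\,\lambda(\dint x)\bigg]\dint s.
$$
Therefore
$$
\BE[\varphi'(F)-F\varphi(F)]=\int_0^1\BE\bigg[\varphi'(F)(\BE T_s-T_s)
 -\int r_xb_x\,\lambda(\dint x)\bigg]\dint s,
$$
and \eqref{eq:stein} together with \eqref{eq:C} yields
\begin{equation}\label{eq:master}
|\BE h(F)-\BE h(N)|\le\tfrac12\gamma_1+\gamma_2
+\sup_{0<s<1}\BE\int|r_xb_x|\,\lambda(\dint x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:W}]
If $h$ is $1$-Lipschitz, then $\varphi'$ is $2$-Lipschitz, so
$|r_x|\le a_x^2$. By H\"older's inequality,
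$\BE[a_x^2|b_x|]\le\BE|D_xF|^3$. The last term of \eqref{eq:master} is thus
at most $\gamma_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $h=\I_{(-\infty,z]}$. By \eqref{eq:stein}, $\varphi'(w)$ is, up to an
additive constant, the difference of $w\varphi(w)$ and $\I\{w>z\}$. Both
functions are nondecreasing and take values in an interval of length one.
Their sum, shifted by a constant, is a nondecreasing function
$\psi:\R\to[-1,1]$ with $|\varphi'(w)-\varphi'(w')|\le|\psi(w)-\psi(w')|$ for
all $w,w'\in\R$. By monotonicity,
$$
|r_x|\le|a_x|\,|\psi(F+a_x)-\psi(F)|=a_x\big(\psi(F+a_x)-\psi(F)\big).
$$
By \eqref{eq:D}, the last term of \eqref{eq:master} is at most
$(\gamma_5^2+\gamma_6^2)^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch08} S. Chatterjee (2008). A new method of normal approximation.
{\em Ann. Probab.} {\bf 36}, 1584--1610.

\bibitem{Ch09} S. Chatterjee (2009). Fluctuations of eigenvalues and second
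order Poincar\'e inequalities. {\em Probab. Theory Related Fields} {\bf 143},
1--40.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao (2011). {\em Normal
Approximation by Stein's Method}. Springer.

\bibitem{ET} P. Eichelsbacher and C. Th\"ale (2014). New Berry-Esseen bounds
for non-linear functionals of Poisson random measures. {\em Electron. J.
Probab.} {\bf 19}, no.~102.

\bibitem{HPS} C. Houdr\'e, V. P\'erez-Abreu and D. Surgailis (1998).
Interpolation, correlation identities, and inequalities for infinitely
divisible variables. {\em J. Fourier Anal. Appl.} {\bf 4}, 651--668.

\bibitem{HP} C. Houdr\'e and N. Privault (2002). Concentration and deviation
inequalities in infinite dimensions via covariance representations.
{\em Bernoulli} {\bf 8}, 697--720.

\bibitem{LRP} R. Lachi\`eze-Rey and G. Peccati (2017). New Berry-Esseen
bounds for functionals of binomial point processes. {\em Ann. Appl. Probab.}
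{\bf 27}, 1992--2031.

\bibitem{LRPY} R. Lachi\`eze-Rey, G. Peccati and X. Yang (2022). Quantitative
two-scale stabilization on the Poisson space. {\em Ann. Appl. Probab.}
{\bf 32}, 3085--3145.

\bibitem{La} G. Last (2016). Stochastic analysis for Poisson processes. In
{\em Stochastic Analysis for Poisson Point Processes}, Springer, 1--36.
arXiv:1405.4416.

\bibitem{LPS} G. Last, G. Peccati and M. Schulte (2016). Normal approximation
on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and
stabilization. {\em Probab. Theory Related Fields} {\bf 165}, 667--723.
arXiv:1401.7568.

\bibitem{LP11} G. Last and M. D. Penrose (2011). Poisson process Fock space
representation, chaos expansion and covariance inequalities. {\em Probab.
Theory Related Fields} {\bf 150}, 663--690.

\bibitem{LP} G. Last and M. Penrose (2018). {\em Lectures on the Poisson
Process}. Cambridge University Press.

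\bibitem{PSTU} G. Peccati, J. L. Sol\'e, M. S. Taqqu and F. Utzet (2010).
Stein's method and normal approximation of Poisson functionals. {\em Ann.
Probab.} {\bf 38}, 443--478.

\bibitem{Pi} J. Picard (1996). Formules de dualit\'e sur l'espace de Poisson.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 32}, 509--548.

\bibitem{Sch} M. Schulte (2016). Normal approximation of Poisson functionals
in Kolmogorov distance. {\em J. Theoret. Probab.} {\bf 29}, 96--117.

\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang (2019). Berry-Esseen bounds of normal
and nonnormal approximation for unbounded exchangeable pairs. {\em Ann.
Probab.} {\bf 47}, 61--108.

\bibitem{Tr} T. Trauthwein (2022). Quantitative CLTs on the Poisson space via
Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\bibitem{TY} T. Trauthwein and J. E. Yukich (2026). Second-order Poincar\'e
inequalities and localization on the Poisson space. arXiv:2605.23292.

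\bibitem{Wu} L. Wu (2000). A new modified logarithmic Sobolev inequality for
Poisson point processes and several applications. {\em Probab. Theory Related
Fields} {\bf 118}, 427--438.

\end{thebibliography}
\end{document}
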